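\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\gts}{\Gamma^*_T(\tau)}
\newcommand{\gtt}{\Gamma_T(\tau)}

\begin{document}

\title[Periodic solutions of the $N$-center problem]{A short proof of Yu's
theorem on periodic solutions of the planar $N$-center problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Yu proved that in the planar $N$-center problem with a potential of degree
$-\al$, $1<\al<2$, every admissible free homotopy class contains a collision
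free action minimizer of any prescribed period, and that for $\al=1$ the only
alternative is a collision-reflection solution. We give a short proof of both
results. An elementary inequality bounds the cost of changing the period, and
this allows us to cut the corner at a center along a minimizing sequence. No
blow-up or obstacle problem is needed, and for $\al>1$ no regularity of a
colliding minimizer is used.
\end{abstract}

\maketitle

\section{Introduction}

A natural way to find periodic motions in celestial mechanics is to minimize
the action in a homotopy class of loops. For strong force potentials a
collision has infinite action, and the method works without much trouble
\cite{Go75}. For weaker singularities a minimizer may collide, as it can in
the Kepler problem \cite{Go77}. Averaging over deformations removes collisions
under many symmetry constraints \cite{FT04}, but it does not respect homotopy
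classes. For the planar $N$-center problem with prescribed period, Yu
\cite{Yu16} found a condition on the class which rules collisions out. The
purpose of this paper is to prove his results in a simpler way.

Place masses $m_1,\dots,m_N>0$ at distinct points $c_1,\dots,c_N\in\cc$, the
\emph{centers}, and put $\cx=\cc\setminus\{c_1,\dots,c_N\}$. For $1\le\al<2$
the equation of motion is
\begin{equation}\label{ncenter}
 \ddot x=\nabla V(x),\qquad V(x)=\sum_{j=1}^N\frac{m_j}{\al|x-c_j|^{\al}} .
\end{equation}
The action of a path, or of one period of a loop, is
\[
 A(x)=\int \Big(\frac12|\dot x|^2+V(x)\Big)\,dt .
\]
Let $T>0$ and let $\tau$ be a non-trivial free homotopy class of loops in
$\cx$. We write $\gts$ for the set of $T$-periodic $H^1$ loops in $\cx$ of
class $\tau$, and $\gtt$ for its weak closure, that is, the set of weak $H^1$
limits of sequences in $\gts$. Put
\[
 c_T(\tau)=\inf\{A(x):x\in\gtt\}.
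\]

A loop in $\cx$ is \emph{generic} if it is a smooth immersion whose only
self-intersections are transverse double points. It is \emph{taut} if,
in addition, no generic loop of its class has fewer double points. A
\emph{sub-loop} is the restriction of a loop to a time interval, of length at
most one period, at whose ends it takes the same value. A sub-loop is
\emph{innermost} if it is a Jordan curve.

\begin{dfi}
The class $\tau$ is \textbf{admissible} if, whichever taut loop of class
$\tau$ is chosen, each of its innermost sub-loops encloses at least two
centers.
\end{dfi}

This is the condition of \cite{Yu16}, where it is stated for an arbitrary taut
representative and applied, as it is here, to all members of a minimizing
sequence. The next two theorems are the main results of that paper.

\begin{thm}\label{thm1}
Let $1<\al<2$, let $T>0$ and let $\tau$ be admissible. Then $c_T(\tau)$ is
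attained at a loop $q\in\gts$, which is a $T$-periodic solution of
\eqref{ncenter}.
\end{thm}

Denote by $\mathfrak h(\tau)_j$ the winding number about $c_j$ of the loops of
class $\tau$.

\begin{thm}\label{thm2}
Let $\al=1$, let $T>0$ and let $\tau$ be admissible. Then $c_T(\tau)$ is
attained at a loop $q\in\gtt$ of one of the following two kinds.
\begin{enumerate}
\item The loop $q$ belongs to $\gts$ and solves \eqref{ncenter}.
\item The loop $q$ is a \textbf{collision-reflection solution}: for some
$\bar T>0$ with $T/2\bar T\in\zz^+$, it is even and $2\bar T$-periodic, it is
a collision free solution of \eqref{ncenter} on $(0,\bar T)$, and
$q(0)=c_{k_1}$, $q(\bar T)=c_{k_2}$ are centers, possibly equal.
\end{enumerate}
In the second case $\mathfrak h(\tau)_j=0$ for all $j\notin\{k_1,k_2\}$.
\end{thm}

\begin{cor}
If $\al=1$ and the admissible class $\tau$ has non-zero winding number about
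three or more centers, then the conclusion of Theorem \ref{thm1} holds.
\end{cor}

The proof in \cite{Yu16} obtains asymptotic estimates at a collision, blows
the collision up to a parabolic solution of the one-center problem, and shows
by means of obstacle problems that this solution is not minimal. The obstacle
method is also used by Soave and Terracini \cite{ST12,ST13}, in whose work the
critical angle $2\pi/(2-\al)$ appears. For prescribed energy, results in
admissible classes were obtained by Castelli \cite{Ca17}, and on surfaces by
Baranzini and Canneori \cite{BC24}.

The arguments closest to ours are those of Bolotin and Kozlov \cite{BK17} and
Montgomery \cite{Mo18}. They use the fact that near a center the Jacobi metric
is almost a flat cone, so that a path through the vertex can be shortened by a
chord. Bolotin and Kozlov work at fixed energy, and they observe that even
almost minimizing curves keep away from the vertex. At fixed period the
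obstacle is that the chord takes a different amount of time. For homogeneous
potentials Montgomery passes to fixed time by a blow-up, followed by an
argument of Venturelli.

What we add is Lemma \ref{replace}, which removes this obstacle directly. It
is an exact penalty estimate, of the kind familiar in optimization: an error
$\delta$ in the period is corrected by rescaling the time of the whole loop, at
a cost of at most $M|\delta|$ for a fixed $M$. Paying this cost amounts to
replacing $V$ by $V\pm M$, which is negligible near a center. The chord can
then be inserted in the collision free loops of a minimizing sequence, where
the homotopy class is easy to follow. From \cite{Yu16} we keep the idea of
using taut minimizing sequences, and from \cite{ST12,Yu16} the use of
Levi-Civita coordinates when $\al=1$. Beyond textbook facts, the only result we
quote is a topological theorem of Hass and Scott, which \cite{Yu16} uses too.

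The remaining theorem of \cite{Yu16} concerns the Kepler-type problem, where
$N=1$ and $c_1=0$. We do not need it, but it follows from the same idea. Given
angles $\phi_\pm$, let
\[
 \bar x(t)=(\mu|t|)^{\frac2{2+\al}}e^{i\phi_\pm}\quad(\pm t\ge0),\qquad
 \mu=(2+\al)\sqrt{m_1/2\al},
\]
be the collision-ejection solution of energy zero.

\begin{thm}\label{thm3}
Let $|\phi_+-\phi_-|\le2\pi$, with strict inequality if $\al=1$. Consider the
$H^1$ paths $[-T,T]\to\cc\setminus\{0\}$ from $\bar x(-T)$ to $\bar x(T)$
whose argument changes by $\phi_+-\phi_-$. On the weak closure of this set the
action attains its minimum at a collision free solution, and the minimum is
less than $A(\bar x|_{[-T,T]})$.
\end{thm}

\section{Shortcuts near a center}

Fix $\al\in[1,2)$, $T>0$ and a non-trivial class $\tau$, and put
\[
 c^*=\inf\{A(x):x\in\gts\},\qquad M=\frac{c^*}{T},\qquad
 \beta=1-\frac\al2\in\Big(0,\frac12\Big].
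\]
Choose $r_0>0$ so small that the open discs $D_j=\{|x-c_j|<r_0\}$ have
disjoint closures and $V>M$ on them. For a path $\sigma$ in one of these discs
define the Jacobi lengths
\[
 L^\pm(\sigma)=\int\sqrt{2(V(\sigma)\pm M)}\;|\dot\sigma|\,dt\ \ge 0 .
\]

\begin{lm}\label{replace}
Let $y$ be a $T$-periodic $H^1$ loop of finite action, possibly with
collisions, and let $\sigma_1,\dots,\sigma_k$ be non-overlapping arcs of $y$,
each lying in one of the discs. Replace each $\sigma_i$ by a piecewise smooth
path $\gamma_i$ in that disc with the same ends. If the resulting loop is
collision free and of class $\tau$, then
\[
 c^*\le A(y)-\sum_iL^-(\sigma_i)+\sum_iL^+(\gamma_i).
\]
\end{lm}

\begin{proof}
Let $t_i$ be the duration of $\sigma_i$. Travel along $\gamma_i$ with speed
$\sqrt{2(V+M)}$, and let $t_i'$ be the time this takes. The inequality
$\frac12u^2+\frac12v^2\ge uv$ and its equality case give
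\[
 A(\sigma_i)-Mt_i\ge L^-(\sigma_i),\qquad A(\gamma_i)+Mt_i'=L^+(\gamma_i).
\]
The new loop $x$ has a period $S$ with $|S-T|\le\sum(t_i+t_i')$. Hence
\[
 A(x)+M|S-T|\le A(y)-\sum_iL^-(\sigma_i)+\sum_iL^+(\gamma_i).
\]
The loop $t\mapsto x(St/T)$ belongs to $\gts$. The rescaling multiplies the
kinetic part of the action by $S/T$ and the potential part by $T/S$. Since
$T/S\ge2-S/T$, we obtain
\[
 A(x)\ge c^*\min\Big\{\frac ST,\frac TS\Big\}\ge c^*-M|S-T|.\qedhere
\]
\end{proof}

Next we flatten the cone, as in \cite{BK17,Mo18}. For a path $\sigma$ in
$D_j\setminus\{c_j\}$, let $\ell(\sigma)$ be the Euclidean length of a
continuous branch of $(\sigma-c_j)^\beta$, so that
\[
 \ell(\sigma)=\beta\int|\sigma-c_j|^{-\al/2}|\dot\sigma|\,dt .
\]
The function $V-m_j/(\al|x-c_j|^\al)$ is bounded on $D_j$. Therefore,
uniformly over all paths in $0<|x-c_j|\le r$,
\begin{equation}\label{cone}
 L^\pm(\sigma)=\big(\kappa_j+O(r^\al)\big)\,\ell(\sigma),\qquad
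 \kappa_j=\beta^{-1}\sqrt{2m_j/\al}.
\end{equation}
By the \emph{angle} of $\sigma$ we mean the total change of
$\arg(\sigma-c_j)$. Two paths in $D_j\setminus\{c_j\}$ with the same ends and
the same angle are homotopic there with their ends fixed.

\begin{lm}\label{chord}
Let $\sigma$ be a path in $D_j\setminus\{c_j\}$ of angle $\theta$, with both
ends on the circle $|x-c_j|=r$. In $0<|x-c_j|\le r$ there is a path $\gamma$
with the same ends and angle such that $\ell(\gamma)\le3r^\beta$. If
$\beta|\theta|<\pi$, there is one with
\[
 \ell(\gamma)=2r^\beta\sin(\beta|\theta|/2).
\]
\end{lm}

\begin{proof}
Move radially inwards to a radius $\rho$, turn through $\theta$, and move
radially outwards. Then $\ell\le2r^\beta+\beta|\theta|\rho^\beta\le3r^\beta$
for small $\rho$. If $\beta|\theta|<\pi$, let $w$ be the straight segment
joining the ends of $(\sigma-c_j)^\beta$. It lies in $0<|w|\le r^\beta$,
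subtends the angle $\beta\theta$ at $0$, and has the stated length. Take
$\gamma=c_j+w^{1/\beta}$.
\end{proof}

The last lemma of this section shows that allowing collisions does not lower
the infimum, a fact which is assumed implicitly in \cite{Yu16}.

\begin{lm}\label{nogap}
Let the $H^1$ loop $y$ be a uniform limit of loops in $\gts$.
\begin{enumerate}
\item Let $\sigma_1,\dots,\sigma_k$ be non-overlapping arcs of $y$ with
collision free ends, each lying in one of the discs, which together contain
all collisions of $y$. Then $y$ becomes a loop of class $\tau$ when each
$\sigma_i$ is replaced by a suitable path in the corresponding punctured disc.
\item $A(y)\ge c^*$. In particular $c_T(\tau)=c^*$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Take $x\in\gts$ very close to $y$. Replace $\sigma_i$ by the corresponding
arc of $x$, attached to the ends of $\sigma_i$ by two short segments. Away
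from these arcs the segments $[y(t),x(t)]$ miss the centers, so the new loop
is homotopic to $x$ in $\cx$.

(2) We may assume $A(y)<\infty$, so that the collision times form a null set.
Take a fine partition of one period by collision free times. The pieces that
contain a collision are then arcs $\sigma_1,\dots,\sigma_k$ as in (1). Let $r$
be small. In each $\sigma_i$ consider the part between the first and the last
time at which the distance to the center equals $r$. This part contains all
collisions of $\sigma_i$. By Lemma \ref{chord} we can replace it by a path
$\gamma_i$ in $0<|x-c_j|\le r$ with $\ell(\gamma_i)\le3r^\beta$ and any angle
compatible with its ends. By (1) the angles can be chosen so that the new loop
has class $\tau$. Lemma \ref{replace} and \eqref{cone} give
$c^*\le A(y)+O(kr^\beta)$. Since $k$ is fixed, it remains to let $r\to0$.
\end{proof}

\section{Taut loops}

We recall the theorem of Hass and Scott, in the case of the orientable surface
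$\cx$.

\begin{thm}[{\cite[Theorem 4.2]{HS85}}]\label{HS}
A generic loop which is not taut has one of the following:
\begin{enumerate}
\item a \emph{singular $1$-gon}, that is, a proper sub-loop which is
null-homotopic in $\cx$;
\item a \emph{singular $2$-gon}, that is, two arcs defined on disjoint closed
time intervals which have the same ends and together form a null-homotopic
loop in $\cx$.
\end{enumerate}
\end{thm}

The surgery in the next proof is the one used in \cite{Yu16}.

\begin{lm}\label{taut}
Let $x\in\gts$ lie in an open set $U\subset\cx$, and let $\ep>0$. Then $U$
contains a taut loop in $\gts$ of action less than $A(x)+\ep$.
\end{lm}

\begin{proof}
The loops in $\gts$ which lie in $U$ and have action less than $A(x)+\ep$ form
a non-empty $H^1$-open set. Generic loops are dense \cite{Hi76}, so this set
contains some. Choose one of these with the fewest double points, and suppose
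that it is not taut.

If it has a singular $1$-gon, run that sub-loop backwards. If it has a
singular $2$-gon, exchange the two arcs, each keeping its own speed and
duration, and reverse their directions if their ends require it. The period,
image, action and homotopy class are unchanged. At each vertex of the $1$-gon
or $2$-gon, the four half-branches are now joined in adjacent pairs instead of
opposite pairs. Rounding these corners is an arbitrarily small change in $H^1$
which removes the double points at the vertices and creates no others. This
contradicts our choice.
\end{proof}

Admissibility enters only through the following lemma.

\begin{lm}\label{angle}
Let $\tau$ be admissible.
\begin{enumerate}
\item No loop of class $\tau$ lies in a single disc $D_j$.
\item Let $\sigma$ be an arc of a taut loop of class $\tau$, with its ends on
the circle $|x-c_j|=r<r_0$ and all its other points inside that circle. Then
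the angle $\theta$ of $\sigma$ satisfies $|\theta|<2\pi$.
\end{enumerate}
\end{lm}

\begin{proof}
A taut loop of class $\tau$ has no sub-loop in $D_j$, for a minimal such
sub-loop would be a Jordan curve enclosing at most one center. Together with
Lemma \ref{taut} for $U=D_j\setminus\{c_j\}$, this proves (1).

It also shows that the arc $\sigma$ in (2) is injective. Closing $\sigma$ with
either of the two arcs of the circle between its ends gives two Jordan curves.
Their angles are $\theta+\varphi$ and $\theta+\varphi-2\pi$ for some
$\varphi\in(0,2\pi)$. A Jordan curve has winding number $0$ or $\pm1$, so both
angles lie in $[-2\pi,2\pi]$. Thus $-\varphi\le\theta\le2\pi-\varphi$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec thm1}

Let $\tau$ be admissible. Until the last proof of this section, $\al=1$ is
allowed.

By Lemma \ref{taut} there are taut loops $q_n\in\gts$ with $A(q_n)\to c^*$.
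The convex hull of $q_n$ contains a center, because $\tau$ is non-trivial, and
the length of $q_n$ is at most $\sqrt{2TA(q_n)}$. So the sequence is bounded
in $H^1$, and after passing to a subsequence it converges weakly and uniformly
to some $q\in\gtt$. Weak lower semicontinuity and Fatou's lemma give
$A(q)\le c^*$. By Lemma \ref{nogap},
\[
 A(q)=c^*=c_T(\tau).
\]

Suppose that $q(t_0)=c_j$. For $0<r<r_0$ and large $n$, let $(a_n,b_n)$ be the
maximal interval containing $t_0$ on which $|q_n-c_j|<r$. By Lemma
\ref{angle} we have $b_n-a_n<T$, and the angle $\theta_n(r)$ of the arc
$\sigma_n=q_n|_{[a_n,b_n]}$ satisfies
\begin{equation}\label{upper}
 |\theta_n(r)|<2\pi .
\end{equation}

\begin{prop}\label{key}
There is a constant $C$ such that, for all small $r$,
\[
 \liminf_{n\to\infty}\ \sin\frac{\beta|\theta_n(r)|}{2}\ \ge\ 1-Cr^\al .
\]
\end{prop}

\begin{proof}
Since $\beta\le\frac12$, \eqref{upper} gives $\beta|\theta_n(r)|<\pi$. By
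Lemma \ref{chord}, $\sigma_n$ is homotopic with fixed ends to a path
$\gamma_n$ in $0<|x-c_j|\le r$ with
$\ell(\gamma_n)=2r^\beta\sin(\beta|\theta_n(r)|/2)$. The modulus of
$(\sigma_n-c_j)^\beta$ equals $r^\beta$ at both ends and tends to $0$ at time
$t_0$, so $\ell(\sigma_n)\ge2r^\beta-o(1)$ as $n\to\infty$. By Lemma
\ref{replace},
\[
 L^-(\sigma_n)\le L^+(\gamma_n)+A(q_n)-c^*=L^+(\gamma_n)+o(1).
\]
Insert \eqref{cone}, let $n\to\infty$, and divide by $2r^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Now $\beta<\frac12$. If $q$ had a collision, then \eqref{upper} and
Proposition \ref{key} would give
\[
 1-Cr^\al\le\sin(\beta\pi)<1
\]
for all small $r$, which is impossible. So $q$ is collision free, and
$q\in\gts$ by uniform convergence. As $q$ minimizes $A$ on the open set
$\gts$, it solves \eqref{ncenter}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section $\al=1$, so that $\beta=\frac12$. We first recall what the
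Levi-Civita transformation \cite{LC20} says about solutions leaving a center.
Fix $h\in\rr$. An \emph{ejection} from $c_j$ is a solution $x:(0,b)\to\cx$ of
\eqref{ncenter} with energy $\frac12|\dot x|^2-V(x)=h$, such that
$x(t)\to c_j$ as $t\to0$ and $V(x)$ is integrable near $t=0$.

\begin{lm}\label{LC}
Let $x:(0,b)\to\cx$ be an ejection from $c_j$.
\begin{enumerate}
\item The distance $|x-c_j|$ is strictly increasing near $t=0$, and the
direction $e=\lim_{t\to0}(x-c_j)/|x-c_j|$ exists.
\item Two ejections from $c_j$ with the same direction agree wherever both are
defined.
\item If $x(t)$ tends to a center as $t\to b$, then $b\ge\delta$, where
$\delta>0$ does not depend on $x$.
\end{enumerate}
\end{lm}

\begin{proof}
In $D_j$ write $V=m_j/|x-c_j|+W$ with $W$ smooth. Put $x=c_j+z^2$ and
$s=\int_0^t|x-c_j|^{-1}dt$, which is finite. With $'=d/ds$, the equation of
motion and the energy relation become
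\[
 4z''=\nabla F(z),\qquad 2|z'|^2=F(z),\qquad
 F(z)=m_j+|z|^2\big(W(c_j+z^2)+h\big).
\]
The function $F$ is smooth and even. Thus $z''$ is bounded near $s=0$, and $z$
extends to a smooth solution with $z(0)=0$ and $z'(0)=v$, where
$2|v|^2=m_j$. This gives (1), with $e=v^2/|v|^2$. The direction $e$ determines
$v$, and hence $z$, up to sign. So it determines $c_j+z^2$ and
$t=\int_0^s|z|^2ds$ near $s=0$, and (2) follows by uniqueness for
\eqref{ncenter}. Finally, $v$ ranges over a compact circle, so there is
$s_0>0$ such that $|v|s/2\le|z(s)|<\sqrt{r_0}$ on $(0,s_0]$ for every $v$.
This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $q_n$ and $q$ from Section \ref{sec thm1}. Let $\Delta\subset\rr$ be the
set of collision times of $q$, a closed null set. If $\Delta$ is empty, we are
in case (1) as before. Suppose that it is not.

\emph{Step 1: the collisions are isolated.} Let $f$ be smooth and
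$T$-periodic, and let $\ep$ be small. If $f$ is supported away from $\Delta$,
then $q+\ep f$ is a uniform limit of loops in $\gts$, so $A(q+\ep f)\ge A(q)$
by Lemma \ref{nogap}. Hence $q$ solves \eqref{ncenter} outside $\Delta$. For
any real-valued $f$, the same lemma applies to
$q\circ(\mathrm{id}+\ep f)^{-1}$, whose action is
\[
 \int_0^T\Big(\frac{|\dot q|^2}{2(1+\ep\dot f)}+(1+\ep\dot f)V(q)\Big)dt .
\]
Differentiating at $\ep=0$ gives
$\int_0^T(\frac12|\dot q|^2-V(q))\dot f\,dt=0$. So the energy of $q$ has one
and the same value $h$ on all components of $\rr\setminus\Delta$. By Lemma
\ref{LC}(3), these components have length at least $\delta$. Since $\Delta$ is
null, it is discrete.

\emph{Step 2: each collision is a reflection.} Let $q(t_0)=c_j$. The two paths
$t\mapsto q(t_0\pm t)$ are ejections, with directions $e_\pm$. For small $r$,
Lemma \ref{LC}(1) shows that $q$ crosses the circle $|x-c_j|=r$ at times
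$a<t_0<b$ next to $t_0$, and that $|q-c_j|$ is strictly monotone near each of
them. Hence $a_n\to a$ and $b_n\to b$. If $\theta(r)$ is a limit point of the
sequence $\theta_n(r)$, then by \eqref{upper} and Proposition \ref{key},
\[
 e^{i\theta(r)}=\frac{q(b)-c_j}{q(a)-c_j},\qquad |\theta(r)|\le2\pi,\qquad
 \sin\frac{|\theta(r)|}4\ge1-Cr .
\]
As $r\to0$ we get $|\theta(r)|\to2\pi$, and therefore $e_+=e_-$. By Lemma
\ref{LC}(2), $q(t_0+t)=q(t_0-t)$ up to the next collision.

\emph{Step 3: the period.} Shift time so that $0\in\Delta$, and let $\bar T$
be the first positive collision time. By Step 2, $q$ is obtained from
$q|_{[0,\bar T]}$ by successive reflections. So $\Delta=\bar T\zz$, the loop
$q$ is even and $2\bar T$-periodic, and $T=k\bar T$ for an integer $k$.

Suppose that $k$ is odd. Then $\bar T$ is a period of $q$. All collisions are
therefore at one center $c_j$, and $q(\bar T-t)=q(t)$. Choose a small $d>0$
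with $q([-d,d])\subset D_j$. By Lemma \ref{nogap}(1), changing $q$ inside
$D_j$ at the times within $d$ of $\Delta$ produces a loop of class $\tau$.
Each of the remaining arcs is a copy of $q|_{[d,\bar T-d]}$, which is a
collision free path followed by its reverse. Contracting these arcs leaves a
loop of class $\tau$ in $D_j$, contrary to Lemma \ref{angle}(1). So $k$ is
even, and we are in case (2).

Finally, let $q(0)=c_{k_1}$, $q(\bar T)=c_{k_2}$ and $j\notin\{k_1,k_2\}$. The
loop $q$ misses $c_j$ and is even, so its winding number about $c_j$ is zero.
The same is true of $q_n$ for large $n$, and thus $\mathfrak h(\tau)_j=0$.
\end{proof}

\section{The Kepler-type problem}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $\phi=\phi_+-\phi_-$ and $R=|\bar x(T)|$. The hypothesis gives
$\beta|\phi|<\pi$. Here $\int\sqrt{2V}\,|\dot x|\,dt=\kappa_1\ell(x)$ exactly,
so $A\ge\kappa_1\ell$, with equality for paths of energy zero. Hence every
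path with the given ends which has a collision has action at least
\[
 \bar A:=2\kappa_1R^\beta=A(\bar x|_{[-T,T]}).
\]
Replace the part of $\bar x$ in $|x|\le r$ by the chord of Lemma \ref{chord}
with angle $\phi$, travelled at energy zero. This lowers the action by
$2\kappa_1r^\beta(1-\sin(\beta|\phi|/2))$ and, by homogeneity, changes the
duration by $O(r^{1+\al/2})$. Rescaling time to restore the duration costs
$O(r^{1+\al/2})=o(r^\beta)$. So the infimum over the given set of paths is
less than $\bar A$.

Any element of the weak closure with action less than $\bar A$ is collision
free, and therefore belongs to the set itself. This applies to the weak limit
of a minimizing sequence, which is thus a minimizer on the weak closure and a
classical solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC24} S. Baranzini and G. M. Canneori, \emph{Chaotic phenomena for
generalised $N$-centre problems}, arXiv:2307.09098.

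\bibitem{BK17} S. Bolotin and V. Kozlov, \emph{Topological approach to the
generalized $n$-center problem}, Russian Math. Surveys \textbf{72} (2017),
451--478; arXiv:1705.04671.

\bibitem{Ca17} R. Castelli, \emph{Topologically distinct collision-free
periodic solutions for the $N$-center problem}, Arch. Ration. Mech. Anal.
\textbf{223} (2017), 941--975.

\bibitem{FT04} D. L. Ferrario and S. Terracini, \emph{On the existence of
collisionless equivariant minimizers for the classical $n$-body problem},
Invent. Math. \textbf{155} (2004), 305--362.

\bibitem{Go75} W. B. Gordon, \emph{Conservative dynamical systems involving
strong forces}, Trans. Amer. Math. Soc. \textbf{204} (1975), 113--135.

\bibitem{Go77} W. B. Gordon, \emph{A minimizing property of Keplerian orbits},
Amer. J. Math. \textbf{99} (1977), 961--971.

\bibitem{HS85} J. Hass and P. Scott, \emph{Intersections of curves on
surfaces}, Israel J. Math. \textbf{51} (1985), 90--120.

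\bibitem{Hi76} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in
Mathematics 33, Springer, 1976.

\bibitem{LC20} T. Levi-Civita, \emph{Sur la r\'egularisation du probl\`eme des
trois corps}, Acta Math. \textbf{42} (1920), 99--144.

\bibitem{Mo18} R. Montgomery, \emph{Metric cones, $N$-body collisions, and
Marchal's lemma}, arXiv:1804.03059.

\bibitem{ST12} N. Soave and S. Terracini, \emph{Symbolic dynamics for the
$N$-centre problem at negative energies}, Discrete Contin. Dyn. Syst.
\textbf{32} (2012), 3245--3301; arXiv:1201.0280.

\bibitem{ST13} N. Soave and S. Terracini, \emph{Avoiding collisions under
topological constraints in variational problems coming from celestial
mechanics}, J. Fixed Point Theory Appl. \textbf{14} (2013), 457--501;
arXiv:1404.2490.

\bibitem{Yu16} G. Yu, \emph{Periodic solutions of the planar $N$-center
problem with topological constraints}, Discrete Contin. Dyn. Syst. \textbf{36}
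(2016), 5131--5162; arXiv:1507.02883.

\end{thebibliography}

\end{document}
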